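\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The Shannon--McMillan--Breiman theorem on trees]{The Shannon--McMillan--Breiman theorem on homogeneous trees: failure and sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

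\begin{document}

\begin{abstract}
This paper shows that the Shannon--McMillan--Breiman theorem fails along the balls of a homogeneous tree, even for mixing, automorphism-invariant binary random fields. This settles the almost sure problem left open by Ye and Berger. On a free group, an ergodic measure of nearly maximal entropy can even live on a subshift of Hausdorff dimension zero. In the positive direction, the theorem is proved for all strongly ergodic fields, and for all ergodic fields whose block entropies converge at a Dini rate. The rate condition is optimal.
\end{abstract}
\maketitle

\section{Introduction}
This paper decides whether the information per site of an ergodic random field on a homogeneous tree must converge almost surely, and with it whether the entropy of such a field must equal its Hausdorff dimension.

Let $d\ge2$ and let $T$ be the tree in which every vertex has $d+1$ neighbors. We realize $T$ as the Cayley graph of a group $\Gamma$ with its standard symmetric generating set $\Sigma$. Here $\Gamma$ is either the free product of $d+1$ groups of order two or, for odd $d$, the free group of rank $(d+1)/2$; all results hold for both choices. Vertices are reduced words, the root $o$ is the empty word, and $\Xi_n$ and $\Delta_n$ are the sphere and the ball of radius $n$ about $o$. The words of even length form a subgroup $\Gamma^+$. Given a finite state space $\A$ with $|\A|\ge2$, automorphisms of $T$, and in particular left translations by $\Gamma$, act on $\A^T$ by $(gx)_v=x_{g^{-1}v}$.

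\begin{definition}
An \emph{ergodic field} is a Borel probability measure $\mu$ on $\A^T$ that is invariant and ergodic under $\Gamma^+$. It is \emph{strongly ergodic} if $\mu(E_n)(1-\mu(E_n))\to0$ for every sequence of Borel sets such that $\mu(E_n\triangle gE_n)\to0$ for all $g\in\Gamma^+$.
\end{definition}

\noindent The definition covers every finite partition of a measure-preserving action of a free group in which $\Gamma^+$ acts ergodically. It also covers the fields usually considered in information theory, which are invariant and ergodic under the \emph{parity-preserving group} (PPG) of all automorphisms that move $o$ an even distance. Indeed, such fields are mixing under the PPG \cite{Pemantle,LubotzkyMozes}, and hence ergodic under $\Gamma^+$.

Writing $[x|_F]$ for the cylinder set determined by $x$ on a finite set $F$, we study
\[
f_n(x)=-\frac{\log\mu([x|_{\Delta_n}])}{|\Delta_n|}\qquad\text{and}\qquad h_n=\int f_n\,d\mu .
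\]
For $j\in\Z$, the limit $h^{(j)}$ of $h_n$ along $n\equiv j\pmod 2$ exists, and we call $h(\mu)=\min\{h^{(0)},h^{(1)}\}$ the \emph{entropy} of $\mu$. The two limits agree if $\mu$ is $\Gamma$-invariant (see Section \ref{sec:positive} for both facts). We say that $\mu$ has the \emph{Shannon--McMillan--Breiman (SMB) property} if $f_n-h^{(n)}\to0$ almost surely.

The study of these quantities goes back to Berger and Ye \cite{BergerYe}, who proved the existence of the entropy rate. Ye and Berger \cite{YeBerger,YeBergerBook} then obtained convergence in probability for PPG-invariant ergodic fields and left almost sure convergence open. The almost sure results that followed rely on a Markov structure; see for instance \cite{YangLiu,Yang,YangYe}. Recently Ban, Lai and Wu \cite{BLW} treated all irreducible finite-state Markov chains on rooted trees, for which convergence holds along residue classes. In ergodic theory, the SMB theorem is known for amenable groups along tempered F{\o}lner sequences of sufficient growth \cite{Lindenstrauss}. For free groups, Nevo and Pogorzelski proved it along horospherical balls \cite{NP1} and along almost every geodesic \cite{NP2}, which are thin sets depending on a random boundary point. For the balls $\Delta_n$ themselves the pointwise ergodic theorem holds \cite{NevoStein,Bufetov}, so one might expect the SMB property to hold as well. Our first result shows that much of it does.

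\begin{theorem}\label{thm:general}
For every ergodic field, $f_n-h^{(n)}\to0$ in $L^1$, and almost surely
\[
\limsup_{n\to\infty}f_{2n+j}=h^{(j)}\quad(j=0,1)\qquad\text{and}\qquad\lim_{N\to\infty}\frac1N\sum_{n<N}\bigl|f_n-h^{(n)}\bigr|=0 .
\]
\end{theorem}

\noindent For PPG-invariant fields, the $L^1$ statement is essentially the theorem of Ye and Berger. The almost sure statements leave one possible obstruction, namely downward excursions of $f_n$ along a random set of radii of density zero. Either of two conditions rules these out, and neither involves a Markov property.

\begin{theorem}[Shannon--McMillan--Breiman]\label{thm:SMB}
An ergodic field has the SMB property if
\begin{enumerate}
\item[(a)] it is strongly ergodic, or
\item[(b)] $\sum_{n\ge1}n^{-1}\bigl|h_n-h^{(n)}\bigr|<\infty$.
\end{enumerate}
\end{theorem}

\noindent Condition (a) holds for every field with a spectral gap, and so for all factors of i.i.d.\ fields. Condition (b) holds whenever Bowen's $f$-invariant is finite. See Examples \ref{ex:gap} and \ref{ex:f}.

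The second part of the paper shows that the obstruction does occur. It is best described in terms of dimension. Following \cite{BLW}, we equip $\A^T$ with the metric
\begin{equation}\label{eq:metric}
D(x,y)=\exp\bigl(-\sup\{|\Delta_n|:x|_{\Delta_n}=y|_{\Delta_n}\}\bigr),\qquad\sup\emptyset=0 .
\end{equation}
Then $\liminf_n f_n(x)$ is the lower local dimension of $\mu$ at $x$. If $\mu$ has the SMB property, the least Hausdorff dimension of a set of full measure is therefore $h(\mu)$. For Markov measures, this mechanism supplies the lower bound in the variational formula of \cite{BLW} for the dimension of irreducible Markov hom tree-shifts. Our main result is that it breaks down for general fields.

\begin{theorem}\label{thm:counter}
There is a constant $\beta=\beta(d,|\A|)$, satisfying $\beta<\log|\A|$ and $\beta\le d^{-1}\log d!$, such that the following hold for every $\varepsilon>0$.
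\begin{enumerate}
\item[(a)] There is a $\Gamma$-invariant ergodic field $\mu$ with $h_n-h(\mu)=O(1/\log n)$ such that, almost surely,
\[
\liminf_{n\to\infty}f_n=\dim_H\supp\mu=0\qquad\text{and}\qquad\limsup_{n\to\infty}f_n=h(\mu)>\log|\A|-\varepsilon .
\]
\item[(b)] There is an $\Aut(T)$-invariant, PPG-ergodic (hence mixing) field $\bar\mu$ such that, almost surely,
\[
\liminf_{n\to\infty}f_n\le\dim_H\supp\bar\mu\le\beta\qquad\text{and}\qquad\limsup_{n\to\infty}f_n=h(\bar\mu)>\log|\A|-\varepsilon .
\]
\end{enumerate}
\end{theorem}

\noindent By (b), the almost sure version of the Ye--Berger theorem is false for every degree and every state space. By (a), a rate of $1/\log n$ is not enough in Theorem \ref{thm:SMB}, although $(\log n)^{-1-\varepsilon}$ is. In fact, condition (b) of that theorem is an exact integral test.

\begin{theorem}\label{thm:test}
Let $(b_n)_{n\ge1}$ be nonincreasing with $b_n\ge1/n$. Then every ergodic field satisfying $h_n-h^{(n)}=O(b_n)$ has the SMB property if and only if $\sum_n b_n/n<\infty$.
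\end{theorem}

Recall that a tree-shift \cite{AubrunBeal} is a closed set of labelings of the rooted $d$-tree $R$ that is invariant under the $d$ shift maps. Let $R_n$ consist of the levels $0,\dots,n$ of $R$, and use the metric \eqref{eq:metric} with $R_n$ in place of $\Delta_n$, as in \cite{BLW}. For $d=1$, the Hausdorff dimension of a subshift dominates the entropy of each of its invariant measures \cite{Furstenberg}. This half of the variational principle does not survive on trees.

\begin{corollary}\label{cor:rooted}
For every $\varepsilon>0$ there is a tree-shift $\mathcal T\subset\A^R$ with $\dim_H\mathcal T\le\beta$ that carries a probability measure, invariant under all $d$ shifts, whose Shannon entropy on $R_n$ exceeds $(\log|\A|-\varepsilon)|R_n|$ for all large $n$.
\end{corollary}

One observation underlies all the proofs. Up to negligible errors, the information per site added by the $n$-th level is a subsolution of the heat equation of the non-backtracking random walk, with $n$ as time. Its defect has finite total mass, which yields the positive results. To make a subsolution oscillate, one places the defect on a space-time set that has a point above every location but is rarely hit by the walk. We construct such a set, and realize it as a loss of information by identifying vertices through a system of reflections.

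Section \ref{sec:prelim} fixes notation and collects standard tools. Section \ref{sec:positive} proves Theorems \ref{thm:general} and \ref{thm:SMB}. Section \ref{sec:counter} proves the remaining results: it constructs the fields (Sections \ref{sec:polar} and \ref{sec:cells}), bounds their entropy and dimension (Sections \ref{sec:lower} and \ref{sec:upper}), and passes to the full automorphism group (Section \ref{sec:aut}). Section \ref{sec:discussion} lists some open questions. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
\begin{table}[ht]
\centering
\begin{tabular}{cl}
\hline
$\Sigma$, $\Gamma$, $\Gamma^+$ & generating set, group, subgroup of even words\\
$\Xi_n$, $\Delta_n$ & sphere and ball of radius $n$ about $o$\\
$I(F\mid G)$, $H(F\mid G)$ & conditional information and entropy\\
$f_n$, $h_n$ & information and entropy per site of $\Delta_n$\\
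$\sph_m$ & average over the sphere $\Xi_{2m}$\\
$(g_t)_{t\ge0}$ & non-backtracking random walk from $o$\\
$\Z_2$, $y_k$ & the $2$-adic integers, the $k$-th binary digit of $y\in\Z_2$\\
\hline
\end{tabular}
\medskip
\caption{Frequently used symbols}\label{tab:notation}
\end{table}

The main symbols are listed in Table \ref{tab:notation}. We have $|\Xi_{n+1}|=(d+1)d^n$ and $|\Delta_{n+1}|=d|\Delta_n|+2$. The walk $(g_t)$ starts at $g_0=o$ and moves at each step to a uniformly chosen neighbor farther from $o$, so $g_t$ is uniform on $\Xi_t$.

Let $\mu$ be an ergodic field. For finite $F,G\subset T$ put $I(F)(x)=-\log\mu([x|_F])$ and $I(F\mid G)=I(F\cup G)-I(G)$, and denote their integrals by $H(F)$ and $H(F\mid G)$. Invariance gives
\begin{equation}\label{eq:equiv}
I(gF\mid gG)(x)=I(F\mid G)(g^{-1}x)\qquad(g\in\Gamma^+).
\end{equation}
The following lemma is the usual likelihood ratio estimate (cf.\ \cite{AlgoetCover}).

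\begin{lemma}\label{lem:ratio}
Let $F$ and $G\subset G'$ be finite sets with $F\cap G'=\emptyset$. Then
\[
\int\bigl(I(F\mid G')-I(F\mid G)\bigr)^+d\mu\le1\qquad\text{and}\qquad\int\bigl(I(F\mid G')-|F|\log|\A|\bigr)^+d\mu\le1 .
\]
\end{lemma}
\begin{proof}
The exponential of the first difference is $\mu(x|_F\mid x|_G)/\mu(x|_F\mid x|_{G'})$, whose conditional expectation given $x|_{G'}$ is at most $1$. The same holds with $|\A|^{-|F|}$ in the numerator. Now use $a^+\le e^a$.
\end{proof}

We also need the ergodic theorem of Nevo and Stein \cite{NevoStein} for the averages
\[
\sph_m\varphi(x)=\frac1{|\Xi_{2m}|}\sum_{g\in\Xi_{2m}}\varphi(g^{-1}x).
\]
Since only $\Gamma^+$-invariance is assumed, Appendix \ref{app:spherical} includes a short proof, which follows the martingale approach of Bufetov \cite{Bufetov}.

\begin{lemma}\label{lem:spherical}
If $0\le\varphi\le1$ and $\int\varphi\,d\mu=\delta$, then $\sph_m\varphi\to\delta$ almost surely and $\int\sup_m\sph_m\varphi\,d\mu\le2\delta\log(e/\delta)$.
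\end{lemma}

Finally, the balls of the ultrametric \eqref{eq:metric} are cylinder sets, so Billingsley's lemma \cite{Billingsley} takes the following form. For every Borel set $E$ and every $\alpha\ge0$,
\begin{equation}\label{eq:mass}
\liminf_{n\to\infty}f_n(x)\le\dim_HE\ \text{ for $\mu$-a.e.\ }x\in E,\qquad\dim_H\Bigl\{\liminf_{n\to\infty}f_n\le\alpha\Bigr\}\le\alpha .
\end{equation}

\section{Almost sure convergence of information on trees}\label{sec:positive}
This section proves Theorems \ref{thm:general} and \ref{thm:SMB}. Throughout, $\mu$ is an ergodic field.

Fix a total order on $\Sigma$. For $n\ge0$ and $s\in\Sigma$, let $L_n(s)$ be the set of the $d^n$ words of length $n+1$ that begin with $s$, and let $G_n(s)=\Delta_n\cup\bigcup_{t<s}L_n(t)$. Equip $\A^T\times\Sigma$ with the product of $\mu$ and the uniform distribution, and define
\[
v_n(x,s)=d^{-n}I(L_n(s)\mid G_n(s))(x),\qquad u_n=\min\{v_n,\log|\A|\},\qquad\eta_n=\int v_n .
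\]
For a function $\varphi$ on this space, $\avg\varphi$, $\varphi^\sharp$ and $\varphi^\flat$ denote its average, maximum and minimum over $s$. By the chain rule,
\begin{equation}\label{eq:chain}
\avg{v_n}=\frac{I(\Xi_{n+1}\mid\Delta_n)}{|\Xi_{n+1}|}\qquad\text{and}\qquad f_n=\frac{I(\{o\})}{|\Delta_n|}+\sum_{m<n}\frac{|\Xi_{m+1}|}{|\Delta_n|}\avg{v_m}.
\end{equation}
Two steps of the non-backtracking walk define the Markov operator
\[
Q\varphi(x,s)=d^{-2}\sum_{t,r\in\Sigma:\ str\text{ reduced}}\varphi((st)^{-1}x,r),
\]
which preserves integrals. The value $Q^m\varphi(x,s)$ is the average of $\varphi(g^{-1}x,r)$ over the reduced words $gr$ of length $2m+1$ that begin with $s$. Hence
\begin{equation}\label{eq:QS}
\sph_m\varphi^\flat\le\avg{Q^m\varphi}\le\sph_m\varphi^\sharp .
\end{equation}
The first lemma says that $(u_n)$ is almost a subsolution for $Q$.

\begin{lemma}\label{lem:sub}
Let $\xi_n=u_{n+2}-Qu_n$. For all $n\ge0$ we have $\eta_{n+2}\le\eta_n$ and
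\[
\|v_n-u_n\|_1\le d^{-n},\qquad\|\xi_n^+\|_1\le2d^{-n},\qquad\|\xi_n\|_1\le\eta_n-\eta_{n+2}+5d^{-n}.
\]
In particular, $\sum_n\|\xi_n\|_1<\infty$.
\end{lemma}
\begin{proof}
The bound on $v_n-u_n$ is the second inequality of Lemma \ref{lem:ratio}. The set $L_{n+2}(s)$ is the disjoint union of the $d^2$ blocks $stL_n(r)$ with $str$ reduced. Order these lexicographically in $(t,r)$, and let $G'_{t,r}$ be the union of $G_{n+2}(s)$ and the blocks preceding $stL_n(r)$. Then $stG_n(r)\subset G'_{t,r}$. Indeed, $st\Delta_n$ and $stL_n(t^{-1})$ lie in $\Delta_{n+2}$, while $stL_n(r')$ is an earlier block if $r'<r$ and $r'\ne t^{-1}$. By the chain rule and \eqref{eq:equiv},
\[
(v_{n+2}-Qv_n)(\cdot,s)=d^{-n-2}\sum_{t,r}\Bigl[I(stL_n(r)\mid G'_{t,r})-I(stL_n(r)\mid stG_n(r))\Bigr].
\]
Each bracket has nonpositive integral, so $\eta_{n+2}\le\eta_n$. Lemma \ref{lem:ratio} gives $\|(v_{n+2}-Qv_n)^+\|_1\le d^{-n}$. Since $\xi_n\le(v_{n+2}-Qv_n)+Q(v_n-u_n)$, the bound on $\xi_n^+$ follows. The last bound follows from $\|\xi_n\|_1=2\|\xi_n^+\|_1+\int u_n-\int u_{n+2}$.
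\end{proof}

Thus $\eta_n$ converges along each parity class. The weights in \eqref{eq:chain} satisfy $|\Xi_{n-i}|/|\Delta_n|\le d^{-i}$ and converge for each fixed $i$, so the limits $h^{(j)}$ exist. If $\mu$ is $\Gamma$-invariant, the same decomposition with one letter in place of two gives $H(L_{n+1}(s)\mid\Delta_{n+1})\le\sum_{t\ne s^{-1}}H(L_n(t)\mid G_n(t))$, whence
\begin{equation}\label{eq:onestep}
H(\Xi_{n+2}\mid\Delta_{n+1})\le\sum_{s\in\Sigma}H(L_{n+1}(s)\mid\Delta_{n+1})\le d\,H(\Xi_{n+1}\mid\Delta_n).
\end{equation}
In that case $\eta_{n+1}\le\eta_n$ and $h^{(0)}=h^{(1)}$.

Put $z_n=\avg{u_n}-\int u_n$. These functions are uniformly bounded and have mean zero. Since $\sum_n\|v_n-u_n\|_1<\infty$, it follows from \eqref{eq:chain} that
\begin{equation}\label{eq:transfer}
f_n-h^{(n)}=\sum_{m<n}\frac{|\Xi_{m+1}|}{|\Delta_n|}\,z_m+o(1)\qquad\text{almost surely and in }L^1 .
\end{equation}
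It therefore suffices to study $(z_n)$. The next lemma is an energy estimate: moving the root changes the whole sequence only by a square-summable amount.

\begin{lemma}\label{lem:energy}
For all $g\in\Gamma^+$ and $r,r'\in\Sigma$,
\[
\sum_{n\ge0}\int|u_n(x,r)-u_n(g^{-1}x,r')|^2\,d\mu(x)<\infty .
\]
\end{lemma}
\begin{proof}
Expanding the square and using $Qu_n=u_{n+2}-\xi_n$, we obtain
\[
\frac1{|\Xi_3|}\sum_{str\in\Xi_3}\int|u_{n+2}(x,s)-u_n((st)^{-1}x,r)|^2d\mu=\|u_n\|_2^2-\|u_{n+2}\|_2^2+2\int u_{n+2}\,\xi_n .
\]
The sum of the right side over $n$ is finite by Lemma \ref{lem:sub}. Write $(g,r)\equiv(g',r')$ if $\sum_n\int|u_n(g^{-1}x,r)-u_n(g'^{-1}x,r')|^2d\mu<\infty$. This is an equivalence relation on $\Gamma^+\times\Sigma$, invariant under left multiplication by $\Gamma^+$. Comparison with $u_{n+2}(x,s)$ shows that $(st,r)\equiv(st',r')$ whenever $str$ and $st'r'$ are reduced.

We now use $|\Sigma|\ge3$. Given $r$ and $r'$, choose $t=t'$ with $t^{-1}\notin\{r,r'\}$ to get $(o,r)\equiv(o,r')$. Given $t\ne t'$, choose $s$ with $s^{-1}\notin\{t,t'\}$ to get $(o,r)\equiv(t^{-1}t',r')$ for some, and hence all, $r$ and $r'$. The words $t^{-1}t'$ generate $\Gamma^+$, so there is only one class.
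\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemmas \ref{lem:sub} and \ref{lem:energy},
\[
\gamma_k:=\int(u_k^\sharp-u_k^\flat)\,d\mu+\sum_{n\ge k}\|\xi_n\|_1\longrightarrow0 .
\]
Both $\int u_k^\sharp$ and $\int u_k^\flat$ are within $\gamma_k$ of $\int u_{k+2m}$ for every $m\ge0$. The identity $u_{k+2m}=Q^mu_k+\sum_{i<m}Q^{m-1-i}\xi_{k+2i}$ and \eqref{eq:QS} give
\begin{equation}\label{eq:duhamel}
\sph_mu_k^\flat-\sum_{i<m}\sph_{m-1-i}(\xi_{k+2i}^-)^\sharp\le\avg{u_{k+2m}}\le\sph_mu_k^\sharp+\sum_{i<m}\sph_{m-1-i}(\xi_{k+2i}^+)^\sharp .
\end{equation}
Set $J_k^\pm=\sum_{n\ge k}\sup_m\sph_m(\xi_n^\pm)^\sharp$. By Lemma \ref{lem:spherical}, almost surely
\begin{equation}\label{eq:sandwich}
-\gamma_k-J_k^-\le\liminf_{m\to\infty}z_{k+2m}\le\limsup_{m\to\infty}z_{k+2m}\le\gamma_k+J_k^+ .
\end{equation}
The two middle terms depend only on the parity of $k$. We have $|\xi_n|\le\log|\A|$ and $\int(\xi_n^\pm)^\sharp d\mu\le(d+1)\|\xi_n^\pm\|_1$, so the maximal inequality of Lemma \ref{lem:spherical} yields $\int J_k^+d\mu=O(kd^{-k})$. Letting $k\to\infty$ shows that $z_n^+\to0$ almost surely, and hence $\|z_n\|_1=2\|z_n^+\|_1\to0$. By \eqref{eq:transfer}, $f_n-h^{(n)}\to0$ in $L^1$ and $\limsup_nf_{2n+j}\le h^{(j)}$ almost surely. Equality holds because a subsequence converges almost surely.

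For the last assertion, let $E_k=\sum_{n\ge k}(\xi_n^-)^\sharp$, whose integral is at most $(d+1)\gamma_k$. By Hopf's ergodic theorem \cite{Krengel}, the Ces\`aro means of $\sph_mE_k=\avg{Q^mE_k}$ converge almost surely to a function $E_k^*$ with $\int E_k^*\le\int E_k$. Since
\[
\sum_{m<N}\sum_{i<m}\sph_{m-1-i}(\xi_{k+2i}^-)^\sharp\le\sum_{m<N}\sph_mE_k,
\]
the first inequality in \eqref{eq:duhamel} gives $\liminf_N\frac1N\sum_{m<N}z_{k+2m}\ge-\gamma_k-E_k^*$. The left side again depends only on the parity of $k$, so it is almost surely nonnegative. Together with $z_n^+\to0$, this gives $\frac1N\sum_{n<N}|z_n|\to0$, and \eqref{eq:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SMB}]
By \eqref{eq:transfer}, it suffices to show that $z_n\to0$ almost surely.

(a) The set $\Xi_2$ generates $\Gamma^+$. Strong ergodicity thus provides, for each $\varepsilon>0$, a constant $C_\varepsilon$ such that every Borel set $E$ satisfies
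\begin{equation}\label{eq:strong}
2\mu(E)(1-\mu(E))\le\varepsilon+C_\varepsilon\sum_{g\in\Xi_2}\mu(E\triangle gE).
\end{equation}
We transfer this to the vector $U=(z_k,\dots,z_N)$ by the familiar device of Gaussian rounding, which keeps the constants independent of $N$. Let $\zeta$ be a standard Gaussian vector, let $\theta$ be independent and uniform on $[0,2]$, and put
\[
E=\{x:\lfloor\zeta\cdot U(x)+\theta\rfloor\text{ is even}\}.
\]
The probability that $E$ contains exactly one of $x,y$ is $\psi(\|U(x)-U(y)\|)$, where the norm is Euclidean and $\psi(a)=\EE\dist(a\zeta_1,2\Z)$. The function $\psi$ is continuous and positive on $(0,\infty)$, tends to $1/2$ at infinity, and satisfies $\psi(a)\le a$. Taking expectations in \eqref{eq:strong} and applying the Cauchy--Schwarz inequality, we get
\[
\iint\psi(\|U(x)-U(y)\|)\,d\mu\,d\mu\le\varepsilon+C_\varepsilon\sum_{g\in\Xi_2}\Bigl(\sum_{n\ge k}\|z_n-z_n\circ g^{-1}\|_2^2\Bigr)^{1/2}.
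\]
By Lemma \ref{lem:energy}, the right side is at most $2\varepsilon$ for large $k$. Letting $N\to\infty$, we find for such $k$ and every $\delta>0$ that
\[
(\mu\times\mu)\Bigl\{(x,y):\sup_{n\ge k}|z_n(x)-z_n(y)|>\delta\Bigr\}\le\frac{2\varepsilon}{\inf_{a\ge\delta}\psi(a)} .
\]
As $\varepsilon$ is arbitrary, $z_n(x)-z_n(y)\to0$ for almost every pair $(x,y)$. Integrating in $y$ and using bounded convergence gives $z_n(x)\to0$ for almost every $x$.

(b) We have
\[
\eta_n=\frac{|\Delta_{n+1}|h_{n+1}-|\Delta_n|h_n}{|\Xi_{n+1}|}=\frac{dh_{n+1}-h_n}{d-1}+O(d^{-n}).
\]
The hypothesis therefore implies $\sum_{n\ge1}n^{-1}\sum_{i\ge0}(\eta_{n+2i}-\eta_{n+2i+2})<\infty$. All terms are nonnegative, so exchanging the sums gives $\sum_n(\eta_n-\eta_{n+2})\log n<\infty$. By Lemma \ref{lem:sub}, $\sum_n\|\xi_n\|_1\log n<\infty$. Now $\delta\log(e/\delta)\le(\delta+n^{-2})\log(en^2)$ for $0\le\delta\le1$, so Lemma \ref{lem:spherical} shows that $\int J_k^-d\mu\to0$. Letting $k\to\infty$ in \eqref{eq:sandwich} gives $z_n\to0$.
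\end{proof}

\begin{remark}
The words beginning with $s$ form a rooted $d$-tree with levels $L_n(s)$. If $G_n(s)$ is replaced by $\bigcup_{m<n}L_m(s)$, then Lemmas \ref{lem:sub} and \ref{lem:energy} hold with the same proofs, and the latter gives $u_n(\cdot,s)-\avg{u_n}\to0$ almost surely. Theorems \ref{thm:general} and \ref{thm:SMB}(a) thus also hold for the information per site of this rooted tree.
\end{remark}

\begin{example}\label{ex:gap}
A field is strongly ergodic if $\sph_1$ has norm less than one on the mean-zero subspace of $L^2(\mu)$. This spectral gap property passes to factors, and it holds for Bernoulli shifts of nonamenable groups (see, e.g., \cite{Schmidt}). Every finite-valued factor of an i.i.d.\ field therefore has the SMB property.
\end{example}

\begin{example}\label{ex:f}
Let $\Gamma$ be free and let $\mu$ be a $\Gamma$-invariant ergodic field. Bowen's $f$-invariant \cite{Bowen} is $\inf_n\Phi_n$, where
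\[
2\Phi_n=\sum_{s\in\Sigma}H(\Delta_n\cup s\Delta_n)-2dH(\Delta_n)=\sum_{s\in\Sigma}H(L_n(s)\mid\Delta_n)-(d-1)H(\Delta_n).
\]
Subadditivity and \eqref{eq:onestep} give $2\Phi_{n+1}\le H(\Delta_{n+1})-dH(\Delta_n)\le2\Phi_n$ (cf.\ \cite{Seward}). If the $f$-invariant is finite, then $h_n-h(\mu)=O(d^{-n})$, and $\mu$ has the SMB property.
\end{example}

\section{Ergodic fields of large entropy and small dimension}\label{sec:counter}
The fields constructed in this section assign independent uniform labels to the classes of a random equivalence relation on $T$. The information in $\Delta_n$ is then essentially $\log|\A|$ times the number of classes that meet $\Delta_n$. We arrange that this number is close to $|\Delta_n|$ on average for each fixed $n$, but is $o(|\Delta_n|)$ along a sequence of radii that depends on the relation.

\subsection{Heights and a rarely visited set}\label{sec:polar}
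Choose a two-element set $\Sigma_0\subset\Sigma$ closed under inversion. The Cayley graph of the subgroup it generates is a line, which we identify with $\Z$ so that $o$ corresponds to $0$. Let $\phi:\Gamma\to\Z$ be the retraction onto this subgroup that deletes the letters outside $\Sigma_0$. Every vertex has one neighbor at which $\phi$ is larger by one, one at which it is smaller by one, and $d-1$ at which it is unchanged. Edges of the last kind are called \emph{flat}. Moreover,
\[
\phi(gv)=\phi(g)+\chi(\phi(g))\phi(v),
\]
where $\chi\equiv1$ if $\Gamma$ is free and $\chi(c)=(-1)^c$ otherwise.

For a $2$-adic integer $c$, define the \emph{height} of $v$ to be $\omega_c(v)=c+\chi(c)\phi(v)\in\Z_2$. Then
\begin{equation}\label{eq:cocycle}
\omega_c(gv)=\omega_{c'}(v),\qquad\text{where }c'=\omega_c(g).
\end{equation}
The map $c\mapsto\omega_c(g)$ is a bijection that acts as a translation on each parity class, so it preserves Haar measure. From now on $c$ is Haar distributed and independent of the walk $(g_t)$. In particular, each $Y_t:=\omega_c(g_t)$ is Haar distributed.

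The letter $K$ always ranges over $\{2,4,8,\dots\}$. The construction depends on parameters $p_K\in[0,1]\cap2^{-K}\Z$. For $y\in\Z_2$ put
\[
n_K(y)=4^K+\sum_{k<K}y_k4^k,
\]
and call $y$ \emph{$K$-active} if $\sum_{K\le k<2K}y_k2^{k-2K}<p_K$. Under Haar measure, these events have probabilities $p_K$ and are independent. Define
\[
W_K=\bigl\{(t,y):\text{$y+i$ is $K$-active and }|t-n_K(y+i)|\le K\text{ for some integer }|i|\le K\bigr\}
\]
as a subset of $\Z_{\ge0}\times\Z_2$, and let $W=\bigcup_KW_K$. Membership in $W_K$ depends only on $t$ and $y\bmod4^K$, and
\begin{equation}\label{eq:window}
(t,y)\in W_K\quad\Longrightarrow\quad\tfrac12\,4^K\le t\le2\cdot4^K .
\end{equation}
If $p_K=1$, then $W_K$ has a point above every $y$. Nevertheless, the walk seldom meets it.

\begin{lemma}\label{lem:polar}
There is a constant $C=C(d)$ such that, for all $K$,
\[
\PP\bigl((t,Y_t)\in W_K\text{ for some }t\bigr)\le Cp_K/K .
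\]
\end{lemma}

\noindent The proof is in Appendix \ref{app:polar}. The lemma is a discrete, quantitative form of a phenomenon known in parabolic potential theory from the work of Kaufman and Wu \cite{KaufmanWu}: a space-time set can be negligible for the heat equation although its projection to space has positive length.

\subsection{Reflections and cells}\label{sec:cells}
Let $\iota$ be the automorphism of $\Gamma$ that fixes the letters in $\Sigma_0$ and inverts the others. For a flat edge $e=\{g,gs\}$ define $\rho_e(gv)=gs\,\iota(v)$ for $v\in\Gamma$. Since $\iota(s)=s^{-1}$, this does not depend on which endpoint is called $g$. The map $\rho_e$ is an involutive automorphism of $T$ that exchanges the two sides of $e$ and preserves $\phi$. Also, $\rho_{\gamma e}=\gamma\rho_e\gamma^{-1}$ for $\gamma\in\Gamma$.

Fix $c$. Say that an edge $e$ \emph{blocks} a vertex $w$ if $e$ is flat and $(\dist(w,e),\omega_c(e))\in W$. Here $\dist(w,e)$ is the distance to the nearer endpoint, and $\omega_c(e)$ is the common height of the endpoints. The \emph{cell} $\cell(w)$ is the component of $w$ after all edges blocking $w$ are deleted. The edges with exactly one endpoint in $\cell(w)$ are the \emph{walls} of $w$.

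Whether $e$ is a wall of $w$ depends only on the heights along the geodesic from $w$ through $e$. Hence a wall $e$ of $w$ is also a wall of $\rho_ew$. Let $\sim_c$ be the equivalence relation generated by
\[
w\sim_c\rho_ew\qquad\text{for every wall $e$ of $w$},
\]
and let $N_n(c)$ be the number of classes that meet $\Delta_n$. Equivalent vertices have the same height. The next lemma adapts the ping-pong argument for reflection groups.

\begin{lemma}\label{lem:cells}
The class of each vertex $w$ contains exactly one vertex $w^*$ with $o\in\cell(w^*)$, and
\[
N_n(c)=|\{w\in\Delta_n:o\in\cell(w)\}|.
\]
For $n\ge1$, the restriction of $\sim_c$ to $\Delta_n$ takes at most $2n$ values as $c$ varies.
\end{lemma}
\begin{proof}
If $o\notin\cell(w)$, the geodesic from $w$ to $o$ crosses a wall $e$ of $w$, and
\[
\dist(\rho_ew,o)\le\dist(w,e)+\dist(o,e)=\dist(w,o)-1 .
\]
Repeating this step leads to an equivalent vertex $w^*$, no farther from $o$ than $w$, with $o\in\cell(w^*)$.

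For uniqueness, join two distinct equivalent vertices by a shortest chain $w_0,\dots,w_m$, where $w_i=\rho_{e_i}w_{i-1}$ and $e_i$ is a wall of both $w_{i-1}$ and $w_i$. Minimality gives $e_{i+1}\ne e_i$. Let $T_i$ be the side of $e_i$ that contains $w_i$. The edges $e_i$ and $e_{i+1}$ are distinct boundary edges of the connected set $\cell(w_i)$, so the half-trees $T\setminus T_i$ and $T_{i+1}$ beyond them are disjoint. Thus $\cell(w_m)\subset T_m\subset\dots\subset T_1$, whereas $\cell(w_0)\cap T_1=\emptyset$. The two cells cannot both contain $o$. The formula for $N_n(c)$ follows.

Finally, the restriction of $\sim_c$ to $\Delta_n$ is determined by the map $w\mapsto w^*$ on $\Delta_n$. The descent above stays in $\Delta_n$ and examines only pairs $(t,y)$ with $t<n$. By \eqref{eq:window}, it involves only scales with $4^K\le2n$. It therefore depends only on $c\bmod4^K$ for the largest such $K$, and not on $c$ at all if there is none.
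\end{proof}

Let $(Z_v)_{v\in T}$ be i.i.d.\ uniform on $\A$ and independent of $c$. Put $X_w=Z_{w^*}$, and let $\mu$ be the law of $X$.

\begin{lemma}\label{lem:ergodic}
The measure $\mu$ is a $\Gamma$-invariant ergodic field.
\end{lemma}
\begin{proof}
Given $c$, the classes of $\sim_c$ carry independent uniform labels. By \eqref{eq:cocycle}, $gv\sim_cgv'$ if and only if $v\sim_{c'}v'$, where $c'=\omega_c(g)$. Hence $(\omega_c(g),g^{-1}X)$ has the same law as $(c,X)$, which proves invariance.

Let $E$ be a $\Gamma^+$-invariant Borel set and let $\varphi(c)=\PP(X\in E\mid c)$. Take a word $\gamma$ of length two in the letters of $\Sigma_0$ with $\phi(\gamma)=2$, so that $\phi(\gamma^mv)=2m+\phi(v)$. For finite $F$ and large $m$, no class meets both $F$ and $\gamma^mF$, so $X|_F$ and $X|_{\gamma^mF}$ are conditionally independent given $c$. Approximate $E$ by an event $E'$ depending on finitely many coordinates. Then $\gamma^mE'$ approximates $E$ equally well, and it follows that $\varphi=\varphi^2$ almost everywhere.

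On the other hand, $\varphi$ is invariant under $c\mapsto c+\chi(c)k$ for every $k\in\phi(\Gamma^+)$. As $\Sigma\ne\Sigma_0$, we have $\phi(\Gamma^+)=\Z$. So $\varphi$ is invariant under the ergodic map $c\mapsto c+1$, and $\mu(E)\in\{0,1\}$.
\end{proof}

\subsection{Lower bound for the entropy}\label{sec:lower}
\begin{lemma}\label{lem:entropy}
With $C$ as in Lemma \ref{lem:polar},
\[
h(\mu)\ge\Bigl(1-C\sum_K\frac{p_K}K\Bigr)\log|\A|,\qquad0\le h_n-h(\mu)\le C\log|\A|\sum_{K:\,4^{K+1}\ge n}\frac{p_K}K+O(d^{-n/2}).
\]
\end{lemma}
\begin{proof}
The probabilities $q_m=\PP(g_m\in\cell(o))$ decrease to a limit $q$. If the walk leaves $\cell(o)$ through the edge $\{g_t,g_{t+1}\}$, then $(t,Y_t)\in W$. By Lemma \ref{lem:polar} and \eqref{eq:window},
\begin{equation}\label{eq:q}
1-q\le C\sum_K\frac{p_K}K\qquad\text{and}\qquad q_m-q\le C\sum_{K:\,2\cdot4^K\ge m}\frac{p_K}K .
\end{equation}
Invariance gives $\PP(o\in\cell(w))=\PP(w^{-1}\in\cell(o))$. Hence $\EE N_n=\sum_{m\le n}|\Xi_m|q_m$ by Lemma \ref{lem:cells}. Given the restriction of $\sim_c$ to $\Delta_n$, the block $X|_{\Delta_n}$ is uniform on a set of size $|\A|^{N_n}$. That restriction has entropy at most $\log(2n)$, so
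\[
0\le h_n-\log|\A|\sum_{m\le n}\frac{|\Xi_m|}{|\Delta_n|}\,q_m\le\frac{\log(2n)}{|\Delta_n|}.
\]
Consequently $h(\mu)=q\log|\A|$. The terms with $m<n/2$ have total weight $O(d^{-n/2})$, and both assertions follow from \eqref{eq:q}.
\end{proof}

\subsection{Upper bound for the dimension}\label{sec:upper}
Lemma \ref{lem:polar} concerns the view from a typical vertex, whose cell is rarely left. Seen from the root at the radius $n_K(c)$, nearly every vertex is blocked.

\begin{lemma}\label{lem:dip}
If $c$ is $K$-active and $n=n_K(c)$, then $N_n(c)\le3d^{-K/2}|\Delta_n|$.
\end{lemma}
\begin{proof}
Let $w\in\Xi_m$ with $n-K/2<m\le n$. Suppose that one of the first $K/2$ edges on the geodesic from $o$ to $w$ is flat, and call it $e$. Then $|\dist(w,e)-n|\le K$, and $c=\omega_c(e)+i$ for an integer $|i|\le K/2$. So $e$ blocks $w$, and $o\notin\cell(w)$.

Only two geodesics of length $K/2$ from $o$ have no flat edge. Hence at most $2d^{m-K/2}\le2d^{-K/2}|\Xi_m|$ vertices $w\in\Xi_m$ satisfy $o\in\cell(w)$. The remaining levels contain $|\Delta_{n-K/2}|\le d^{-K/2}|\Delta_n|$ vertices. Now apply Lemma \ref{lem:cells}.
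\end{proof}

For $\theta>0$, let $\mathcal B_n^\theta$ be the set of blocks in $\A^{\Delta_n}$ that are constant on the classes of $\sim_c$ for some $c$ with $N_n(c)\le\theta|\Delta_n|$. By Lemma \ref{lem:cells},
\begin{equation}\label{eq:count}
|\mathcal B_n^\theta|\le2n\,|\A|^{\theta|\Delta_n|}.
\end{equation}
Let $\mathcal Z$ be the set of $x\in\A^T$ such that, for every $\theta>0$, we have $x|_{\Delta_n}\in\mathcal B_n^\theta$ for infinitely many $n$.

\begin{lemma}\label{lem:zero}
The set $\mathcal Z$ has Hausdorff dimension zero. If $\sum_Kp_K=\infty$, then $\mu(\mathcal Z)=1$. If $p_K=1$ for all large $K$, then $\supp\mu\subset\mathcal Z$.
\end{lemma}
\begin{proof}
For every $n_0$, the cylinders of the blocks in $\bigcup_{n\ge n_0}\mathcal B_n^\theta$ cover $\mathcal Z$. By \eqref{eq:count}, the series $\sum_n|\mathcal B_n^\theta|e^{-\alpha|\Delta_n|}$ converges when $\alpha>\theta\log|\A|$. Since $\theta$ is arbitrary, $\dim_H\mathcal Z=0$.

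If $\sum_Kp_K=\infty$, then $c$ is almost surely $K$-active for infinitely many $K$, by independence. Lemma \ref{lem:dip} then gives $X\in\mathcal Z$. If $p_K=1$ and $3d^{-K/2}\le\theta$, then the closed set
\[
\{x:x|_{\Delta_n}\in\mathcal B_n^\theta\text{ for some }4^K\le n\le2\cdot4^K\}
\]
has full measure, so it contains $\supp\mu$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Take $p_K=1$ for $K\ge K_0$ and $p_K=0$ otherwise. Since $K$ runs over powers of two, Lemma \ref{lem:entropy} gives $h_n-h(\mu)=O(1/\log n)$ and $h(\mu)\ge(1-2C/K_0)\log|\A|$. The latter exceeds $\log|\A|-\varepsilon$ when $K_0$ is large. Lemma \ref{lem:zero} gives $\dim_H\supp\mu=0$, so $\liminf_nf_n=0$ almost surely by \eqref{eq:mass}. The upper limit is given by Lemma \ref{lem:ergodic} and Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
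Sufficiency is Theorem \ref{thm:SMB}(b). Suppose that $\sum_nb_n/n=\infty$. We may assume $b_n\to0$, since otherwise Theorem \ref{thm:counter}(a) supplies the required field. Write $\hat b_K=b_{4^{K+1}}$. Grouping the indices $4^{K+1}<n\le4^{2K+1}$ shows that $\sum_KK\hat b_K=\infty$. Since
\[
\sum_KK\hat b_K=\sum_K(\hat b_K-\hat b_{2K})\sum_{K'\le K}K'\le2\sum_KK(\hat b_K-\hat b_{2K}),
\]
the last series diverges as well. Fix $K_0>2C$. For $K\ge K_0$, let $p_K$ be $\min\{1,K(\hat b_K-\hat b_{2K})\}$ rounded down to a multiple of $2^{-K}$, and let $p_K=0$ otherwise. Then $\sum_Kp_K=\infty$, so $\liminf_nf_n=0$ almost surely by Lemma \ref{lem:zero} and \eqref{eq:mass}. Moreover, $\sum_{K:\,4^{K+1}\ge n}p_K/K\le b_n$ by telescoping. Lemma \ref{lem:entropy} therefore gives $h(\mu)>0$ and $h_n-h(\mu)=O(b_n)$.
\end{proof}

\subsection{Invariance under all automorphisms}\label{sec:aut}
It remains to symmetrize $\mu$. The cost is controlled by the following lemma, proved in Appendix \ref{app:orbit}, which also defines $\beta$.

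\begin{lemma}\label{lem:orbit}
Let $O_m$ be the largest size of an orbit in $\A^{R_m}$ under the automorphisms of the rooted tree $R_m$. Then $\beta:=\limsup_m|R_m|^{-1}\log O_m$ satisfies $\beta<\log|\A|$ and $\beta\le d^{-1}\log d!$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Let $\mu$ be the field constructed for part (a). Let $\Aut_o(T)$ be the stabilizer of $o$, a compact group, and put $\bar\mu=\int_{\Aut_o(T)}k_*\mu\,dk$ with respect to Haar probability measure.

Every automorphism is uniquely of the form $k\gamma$ with $k\in\Aut_o(T)$ and $\gamma\in\Gamma$. Thus $\Gamma$ is a cocompact lattice in $\Aut(T)$, and the invariant probability measure on $\Aut(T)/\Gamma$ is the image of $dk$. As $\bar\mu$ is the integral of $g\Gamma\mapsto g_*\mu$ against this measure, it is $\Aut(T)$-invariant. If $E$ is a PPG-invariant Borel set, it is invariant under both $\Aut_o(T)$ and $\Gamma^+$, so $\bar\mu(E)=\mu(E)\in\{0,1\}$. Hence $\bar\mu$ is PPG-ergodic, and in particular an ergodic field. Concavity of Shannon entropy gives $h(\bar\mu)\ge h(\mu)$, and Theorem \ref{thm:general} identifies the upper limit of $f_n$.

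The compact set $\Aut_o(T)\supp\mu$ contains $\supp\bar\mu$. Fix $\theta>0$. By Lemma \ref{lem:zero}, every $x\in\supp\bar\mu$ satisfies $x|_{\Delta_n}\in\Aut_o(T)\mathcal B_n^\theta$ for infinitely many $n$. The ball $\Delta_n$ consists of $o$ and $d+1$ copies of $R_{n-1}$, so
\[
|\Aut_o(T)\mathcal B_n^\theta|\le(d+1)!\,O_{n-1}^{\,d+1}\,|\mathcal B_n^\theta|\le\exp\bigl((\beta+\theta\log|\A|+o(1))|\Delta_n|\bigr).
\]
The covering argument of Lemma \ref{lem:zero} now gives $\dim_H\supp\bar\mu\le\beta$, and \eqref{eq:mass} bounds the lower limit of $f_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rooted}]
Identify $R$ with the set of words that begin with a fixed letter, so that $R_{n-1}=R\cap\Delta_n$. Let $\nu$ be the marginal of $\bar\mu$ on $\A^R$. An isomorphism of $R$ onto the subtree of a child of its root extends to an automorphism of $T$. Hence $\nu$ is invariant under the $d$ shifts, and $\mathcal T=\supp\nu$ is a tree-shift. The entropy bound follows from the inequality $H(\Delta_n)\le\log|\A|+(d+1)H(R_{n-1})$ for $\bar\mu$.

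Every point of $\mathcal T$ is the restriction of a point of $\supp\bar\mu$. For infinitely many $n$, its block on $R_{n-1}$ is therefore the restriction of a block in $\Aut_o(T)\mathcal B_n^\theta$. There are at most $(d+1)O_{n-1}|\mathcal B_n^\theta|$ such restrictions. Thus $\dim_H\mathcal T\le\beta+(d+1)\theta\log|\A|$ for every $\theta>0$.
\end{proof}

\section{Discussion}\label{sec:discussion}
On a homogeneous tree, ergodicity gives the pointwise ergodic theorem and the $L^1$ equipartition theorem along balls, but not the almost sure equipartition theorem. The results above show that a failure requires both almost invariant sets and very slow convergence of the block entropies, and they determine exactly how slow that convergence must be. Several questions are not addressed here.
\begin{itemize}
\item Does every automorphism-invariant field with trivial tail $\sigma$-algebra have the SMB property?
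\item The examples for Theorem \ref{thm:test} are $\Gamma$-invariant. Does the same test remain exact among $\Aut(T)$-invariant binary fields?
\item Does Theorem \ref{thm:SMB}(a) extend to balls in word-hyperbolic groups, in particular to weakly mixing actions of those with property (T)?
\end{itemize}

\appendix
\section{Proofs of auxiliary lemmas}
\subsection{Proof of Lemma \ref{lem:spherical}}\label{app:spherical}
Let $x$ have law $\mu$ and be independent of the walk $g_m=s_1\cdots s_m$. The $\sigma$-algebras $\mathcal G_m=\sigma(g_m^{-1}x,s_{m+1},s_{m+2},\dots)$ decrease, so $M_m=\EE(\varphi(x)\mid\mathcal G_m)$ is a reverse martingale with values in $[0,1]$.

The law of $g^{-1}x$ is the same for all $g\in\Xi_m$, so $g_m^{-1}x$ is independent of the walk. Given $\mathcal G_m$, the word $g_m$ is therefore uniform among the $d^m$ words that can precede $s_{m+1}$. It follows that $M_m$ is the average of $\varphi(v^{-1}x)$ over the set $V_m$ of the $d^m$ vertices $v$ with $\dist(v,g_m)=m$ and $\dist(v,g_{m+1})=m+1$. For $m\ge1$ we have $V_{m-1}\subset V_m$ and $V_m\setminus V_{m-1}\subset\Xi_{2m}$. By symmetry, all vertices of $\Xi_{2m}$ are equally likely to lie in $V_m\setminus V_{m-1}$. Hence $\sph_0\varphi(x)=M_0$ and
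\[
\sph_m\varphi(x)=\EE\Bigl(\frac{dM_m-M_{m-1}}{d-1}\Bigm|x\Bigr)\qquad(m\ge1).
\]
Thus $\sup_m\sph_m\varphi\le2\,\EE(\sup_mM_m\mid x)$. By Doob's inequality, $\EE\sup_mM_m\le\int_0^1\min\{1,\delta/\lambda\}\,d\lambda=\delta\log(e/\delta)$, which proves the maximal inequality.

By reverse martingale convergence and bounded convergence, $\sph_m\varphi$ tends almost surely to a function $\varphi_\infty$. Since $\sph_1\sph_m$ is a convex combination of $\sph_{m-1}$, $\sph_m$ and $\sph_{m+1}$, we have $\sph_1\varphi_\infty=\varphi_\infty$. Strict convexity of $L^2$ shows that $\varphi_\infty$ is invariant under $\Xi_2$, and hence under $\Gamma^+$. By ergodicity, $\varphi_\infty=\delta$. \qed

\subsection{Proof of Lemma \ref{lem:polar}}\label{app:polar}
We use the local limit theorem for finite Markov chains \cite{Kolmogorov,GuivarchHardy} in the following form. Consider an irreducible chain on a finite set of integers with stationary mean zero, and suppose that the pairs (length, sum) of its cycles generate $\Z^2$. Then there is $\sigma>0$ such that, from any initial state, the sum $S_m$ of the next $m$ states satisfies
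\[
\sup_{k\in\Z}\Bigl|\sqrt m\,\PP(S_m=k)-(2\pi\sigma^2)^{-1/2}e^{-k^2/(2\sigma^2m)}\Bigr|\longrightarrow0 .
\]

The increments $\phi(g_t)-\phi(g_{t-1})$ form a Markov chain on $\{-1,0,1\}$ with respect to the filtration of the walk. From $\pm1$ the chain stays put with probability $1/d$ and otherwise moves to $0$. From $0$ it moves to each of $\pm1$ with probability $1/d$ and otherwise stays put. It is irreducible, and its stationary mean is zero by symmetry. Its cycles include the pairs $(1,1)$, $(1,-1)$ and $(2,1)$, which generate $\Z^2$. Put $\mathcal F_t=\sigma(c,g_0,\dots,g_t)$. We obtain $\kappa>0$ and $m_0$, depending only on $d$, such that
\begin{equation}\label{eq:llt}
\PP(Y_{t+m}=Y_t+k\mid\mathcal F_t)\ge\kappa m^{-1/2}\qquad(t\ge1,\ m\ge m_0,\ k\in\Z,\ |k|\le5\sqrt m).
\end{equation}

Call $y\in\Z_2$ \emph{good} if at least $K/8$ of its digits $y_k$ with $K/2\le k<K$ vanish, and \emph{bad} otherwise. By Hoeffding's inequality and independence of the digits, the bad $K$-active points have measure at most $p_Ke^{-K/16}$. Each $Y_t+i$ is Haar distributed, and each $y$ satisfies $|t-n_K(y)|\le K$ for $2K+1$ values of $t$. Summing over $t$ and $i$, the probability that $(t,Y_t)\in W_K$ for some $t$ by way of a bad point $Y_t+i$ is at most
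\begin{equation}\label{eq:bad}
(2K+1)^2e^{-K/16}p_K .
\end{equation}
The same count bounds the whole probability in the lemma by $(2K+1)^2p_K$. We may therefore assume that $K\ge8$ and $2^{K-1}\ge m_0$.

Let $\tau$ be the first time $t$ at which some $y=Y_t+i$ with $|i|\le K$ is good, is $K$-active, and satisfies $|t-n_K(y)|\le K$. This is a stopping time for $(\mathcal F_t)$. Let
\[
V=|\{t:Y_t\text{ is $K$-active and }n_K(Y_t)=t\}| .
\]
Since each $Y_t$ is Haar distributed, $\EE V=p_K$. We show that $V$ is of order $K$ on average once $\tau$ is finite.

On $\{\tau=t\}$, fix such a point $y$, say the one with least $i$. Take $k$ with $K/2\le k<K$ and $y_k=0$. Consider the $2^k$ points $y'$ that have $y'_k=1$ and agree with $y$ in all digits above $k$. Each is $K$-active, and
\[
y'-y\in\{1,\dots,2^{k+1}-1\},\qquad\tfrac23\,4^k<n_K(y')-n_K(y)<\tfrac43\,4^k .
\]
Put $m=n_K(y')-t$. As $K\le2^k$ and $6K\le4^k$, we have $\frac12\,4^k\le m\le\frac32\,4^k$, and $y'-Y_t$ is an integer of absolute value at most $3\cdot2^k\le5\sqrt m$. By \eqref{eq:llt},
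\[
\PP\bigl(Y_{n_K(y')}=y'\mid\mathcal F_t\bigr)\ge\kappa\,2^{-k-1}.
\]
As $k$ and $y'$ vary, the points $y'$ are distinct modulo $2^K$, so the times $n_K(y')$ are distinct. Each of the at least $K/8$ admissible values of $k$ thus contributes at least $\kappa/2$ to $\EE(V\mid\mathcal F_t)$. Summing over $t$ gives
\[
p_K=\EE V\ge\frac{\kappa K}{16}\,\PP(\tau<\infty).
\]
Together with \eqref{eq:bad}, this proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:orbit}}\label{app:orbit}
The rooted tree $R_m$ has $(d!)^{|R_{m-1}|}$ automorphisms, and $|R_m|=d|R_{m-1}|+1$. Hence $\beta\le d^{-1}\log d!$.

Put $a_m=d!\,O_m|\A|^{-|R_m|}$. From $O_{m+1}\le d!\,O_m^d$ and $d\ge2$ we get $a_{m+1}\le a_m^d$. The number of occurrences of a fixed symbol is constant on each orbit. So $O_m|\A|^{-|R_m|}$ is at most the largest atom of a binomial distribution with parameters $|R_m|$ and $1/|\A|$, and $a_m\to0$. Choose $m_1$ with $a_{m_1}\le1/e$. Then $a_m\le\exp(-d^{m-m_1})$ for $m\ge m_1$. Since $|R_m|\le2d^m$, it follows that $\beta\le\log|\A|-\frac12d^{-m_1}$. \qed

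\begin{thebibliography}{99}
\bibitem{AlgoetCover} P.~H. Algoet and T.~M. Cover, \emph{A sandwich proof of the Shannon--McMillan--Breiman theorem}, Ann. Probab. \textbf{16} (1988), 899--909.
\bibitem{AubrunBeal} N.~Aubrun and M.-P. B\'eal, \emph{Tree-shifts of finite type}, Theoret. Comput. Sci. \textbf{459} (2012), 16--25.
\bibitem{BLW} J.-C. Ban, G.-Y. Lai, and Y.-L. Wu, \emph{Hausdorff dimensions of irreducible Markov hom tree-shifts}, J. Lond. Math. Soc. \textbf{111} (2025), e70198; arXiv:2401.05320.
\bibitem{BergerYe} T.~Berger and Z.~Ye, \emph{Entropic aspects of random fields on trees}, IEEE Trans. Inform. Theory \textbf{36} (1990), 1006--1018.
\bibitem{Billingsley} P.~Billingsley, \emph{Ergodic theory and information}, Wiley, New York, 1965.
\bibitem{Bowen} L.~Bowen, \emph{A measure-conjugacy invariant for free group actions}, Ann. of Math. \textbf{171} (2010), 1387--1400.
\bibitem{Bufetov} A.~I. Bufetov, \emph{Convergence of spherical averages for actions of free groups}, Ann. of Math. \textbf{155} (2002), 929--944.
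\bibitem{Furstenberg} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.
\bibitem{GuivarchHardy} Y.~Guivarc'h and J.~Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{24} (1988), 73--98.
\bibitem{KaufmanWu} R.~Kaufman and J.-M. Wu, \emph{Parabolic potential theory}, J. Differential Equations \textbf{43} (1982), 204--234.
\bibitem{Kolmogorov} A.~N. Kolmogorov, \emph{A local limit theorem for classical Markov chains}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 281--300.
\bibitem{Krengel} U.~Krengel, \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.
\bibitem{Lindenstrauss} E.~Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.
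\bibitem{LubotzkyMozes} A.~Lubotzky and S.~Mozes, \emph{Asymptotic properties of unitary representations of tree automorphisms}, Harmonic analysis and discrete potential theory, Plenum, New York, 1992, pp.~289--298.
\bibitem{NP1} A.~Nevo and F.~Pogorzelski, \emph{The Shannon--McMillan--Breiman theorem beyond amenable groups}, arXiv:1701.03965.
\bibitem{NP2} A.~Nevo and F.~Pogorzelski, \emph{Shannon--McMillan--Breiman theorem along almost geodesics in negatively curved groups}, arXiv:2311.03874.
\bibitem{NevoStein} A.~Nevo and E.~M. Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994), 135--154.
\bibitem{Pemantle} R.~Pemantle, \emph{Automorphism invariant measures on trees}, Ann. Probab. \textbf{20} (1992), 1549--1566.
\bibitem{Schmidt} K.~Schmidt, \emph{Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 223--236.
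\bibitem{Seward} B.~Seward, \emph{Finite entropy actions of free groups, rigidity of stabilizers, and a Howe--Moore type phenomenon}, J. Anal. Math. \textbf{129} (2016), 309--340.
\bibitem{Yang} W.~Yang, \emph{Some limit properties for Markov chains indexed by a homogeneous tree}, Statist. Probab. Lett. \textbf{65} (2003), 241--250.
\bibitem{YangLiu} W.~Yang and W.~Liu, \emph{Strong law of large numbers for Markov chains field on a Bethe tree}, Statist. Probab. Lett. \textbf{49} (2000), 245--250.
\bibitem{YangYe} W.~Yang and Z.~Ye, \emph{The asymptotic equipartition property for nonhomogeneous Markov chains indexed by a homogeneous tree}, IEEE Trans. Inform. Theory \textbf{53} (2007), 3275--3280.
\bibitem{YeBerger} Z.~Ye and T.~Berger, \emph{Ergodicity, regularity and asymptotic equipartition property of random fields on trees}, J. Combin. Inform. System Sci. \textbf{21} (1996), 157--184.
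\bibitem{YeBergerBook} Z.~Ye and T.~Berger, \emph{Information measures for discrete random fields}, Science Press, Beijing, 1998.
\end{thebibliography}
\end{document}
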